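\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inrad}{inrad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[]{Sharp bounds for negative powers of the torsion function on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $\Omega \subset \mathbb{R}^n$ be a bounded convex domain and let $u$ be its torsion function (i.e. $-\Delta u = 1$ in $\Omega$ and $u=0$ on $\partial\Omega$). Then, for all $0<\beta<1$,
$$ \frac{1}{|\Omega|} \int_{\Omega} u^{-\beta}\, dx \leq \frac{n!\, \Gamma(1-\beta)^2}{\Gamma(n+1-2\beta)}\, \big(4 \|u\|_{L^\infty}\big)^{-\beta}.$$
The range of $\beta$ and the constant are both optimal. This settles, for convex domains, the integrability problem of Carbery, Maz'ya, Mitrea \& Rule. On Lipschitz domains, by contrast, the integral can diverge for any given $\beta>1/2$. The inequality comes from the best possible upper bound on the measure of each sublevel set of $u$. The method also yields a converse Hermite-Hadamard inequality for positive superharmonic functions.
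\end{abstract}

\maketitle

\section{Introduction}
\subsection{Negative powers.} Throughout, $n \geq 2$ and all domains are bounded. The torsion function of $\Omega \subset \mathbb{R}^n$ is the solution of
\begin{align*}
-\Delta u &= 1 \quad \mbox{in}~\Omega,\\
u &= 0 \quad \mbox{on}~\partial \Omega,
\end{align*}
and we write $M = \|u\|_{L^\infty}$. Motivated by sublevel set estimates, Carbery, Maz'ya, Mitrea \& Rule \cite{cmmr} posed the problem of determining the exponents $\beta>0$ for which
\begin{equation} \label{problem}
\int_{\Omega} u^{-\beta}\, dx < \infty
\end{equation}
on a given class of domains, and of finding how the integral depends on the domain. On a ball the answer is $\beta<1$. The elementary bound $u(x) \geq \dist(x,\partial\Omega)^2/(2n)$ gives \eqref{problem} for $\beta<1/2$ on every Lipschitz domain, and this pointwise bound has the correct order at an acute corner. To reach all $\beta<1$ one must therefore show that the places where $u$ decays quickly are rare. This is done in \cite{cmmr} for several classes of domains with explicitly described singularities, among them polygons, domains with conical points and polyhedra in $\mathbb{R}^3$; for the regular $N$-gons inscribed in or circumscribed about a fixed circle, the integral is shown to stay bounded as $N \rightarrow \infty$.

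The singular points of a convex domain can be dense in its boundary. To our knowledge, it was not known whether \eqref{problem} holds for all $\beta<1$ on every convex domain. We will prove that it does, and we will find the best constant.

\subsection{Convex domains.} Our starting point consists of two classical facts.

\begin{proposition}[see \cite{kennington, makar} and \cite{payne, sperb}] If $\Omega \subset \mathbb{R}^n$ is convex, then $\sqrt{u}$ is concave and
\begin{equation} \label{pfunction}
|\nabla u|^2 + 2u \leq 2M \qquad \mbox{in}~\Omega.
\end{equation}
\end{proposition}

The estimate \eqref{pfunction} is usually stated for smooth domains. The general case follows by applying it to the superlevel sets of $u$, which are smooth and convex.

Concavity alone gives $|\{u \leq \tau M\}| \leq n \sqrt{\tau}\, |\Omega|$, which again stops at $\beta = 1/2$. Talenti's theorem \cite{talenti} bounds the integral in \eqref{problem} from below, not from above. The sharp results closest to ours concern the mean of $u$. Henrot, Lucardesi \& Philippin \cite{hlp} conjectured that it is at least $M/3$ on planar convex domains, Della Pietra, Gavitone \& Guarino Lo Bianco \cite{dgg} obtained $M/4$, and Deng \cite{deng} recently proved the conjecture. Deng combines the Proposition with a Pohozaev identity and a planar construction based on the Airy stress function. A bound on the mean, however, does not control how often $u$ is very small.

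Our approach comes from the work of Beck, Brandolini, Burdzy, Henrot, Langford, Larson, Smits \& Steinerberger \cite{beck} on the Hermite-Hadamard inequality (see Larson \cite{larson} for the sharp form of their result). They pair the gradient estimate \eqref{pfunction} with the inequality
\begin{equation} \label{inradius}
\inrad(\Omega)\, |\partial \Omega| \leq n |\Omega|,
\end{equation}
and they obtain extremal examples from flat tangential bodies, for which \eqref{inradius} is an equality. We use the same pairing one dimension higher. The estimate \eqref{pfunction} implies that the convex body
$$ K = \left\{ (x,z) \in \overline{\Omega} \times \mathbb{R}: z^2 \leq 2u(x) \right\}$$
contains a ball of radius $\sqrt{2M}$. From this we derive a family of weighted versions of \eqref{inradius} on each horizontal section of $K$. Flat cones, for which $K$ is asymptotically a tangential body, turn out to be extremal.

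\section{The Results}
We begin with the solution of \eqref{problem} in the convex class.

\begin{theorem} Let $\Omega \subset \mathbb{R}^n$ be convex and let $0<\beta<1$. Then
\begin{equation} \label{thm1}
\frac{1}{|\Omega|} \int_{\Omega} u^{-\beta}\, dx \leq \frac{n!\, \Gamma(1-\beta)^2}{\Gamma(n+1-2\beta)}\, (4M)^{-\beta}.
\end{equation}
The constant is optimal for all $n$ and $\beta$. For $\beta \geq 1$ the integral is infinite.
\end{theorem}

For example, the mean of $\sqrt{M/u}$ over a planar convex domain is at most $\pi$; on the disk it equals 2. Since $\inrad(\Omega)^2/(2n) \leq M \leq \inrad(\Omega)^2/2$, the integral in \eqref{problem} is comparable to $|\Omega| \inrad(\Omega)^{-2\beta}$, with constants depending only on $n$ and $\beta$.

Theorem 1 is a consequence of a comparison of distribution functions. We set
$$ m_n(t) = n(n-1) \int_t^1 \sqrt{r^2-t^2}\, (1-r)^{n-2}\, dr, \qquad 0 \leq t \leq 1,$$
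and note that $m_n(0)=1$.

\begin{theorem} Let $\Omega \subset \mathbb{R}^n$ be convex. Then $|\{u > t^2 M\}|/m_n(t)$ is a non-decreasing function of $t \in [0,1)$. In particular, for $0<\tau<1$,
\begin{equation} \label{thm2}
\frac{|\{x \in \Omega: u(x) \leq \tau M\}|}{|\Omega|} \leq 1 - m_n(\sqrt{\tau}) \leq \frac{n(n-1)}{4}\, \tau \log \frac{4e}{\tau}.
\end{equation}
The first inequality in \eqref{thm2} is optimal for all $n$ and $\tau$.
\end{theorem}

The logarithm is needed even for a fixed domain. On the equilateral triangle of height 1, $u$ is the product of the distances to the three sides, and its sublevel sets have measure of order $\tau \log(1/\tau)$. Theorem 2 also applies to positive powers: the reverse of \eqref{thm1} holds for $\beta<0$, and the case $n=2$, $\beta=-1$ is Deng's inequality.

The main step in the proof of Theorem 2 is an inequality of Rellich-Pohozaev type. We denote the outward unit normal by $\nu$.

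\begin{lemma} Let $\Omega \subset \mathbb{R}^n$ be a smooth convex domain containing the origin. Let $\varphi \in C^2([0,\infty))$ be convex and such that $n \varphi(z) + 2z \varphi'(z)$ is non-increasing. Then
$$ \int_{\partial \Omega} \varphi(|\nabla u|^2) \big( x \cdot \nu - |\nabla u| \big)\, d\sigma \leq (n-1) \int_{\partial \Omega} \int_0^{|\nabla u|} \varphi(y^2)\, dy\, d\sigma.$$
\end{lemma}

For $\varphi \equiv 1$ this reduces to $\int_{\partial\Omega} x\cdot \nu\, d\sigma = n|\Omega|$, an identity which implies \eqref{inradius}.

In \cite{beck} the Hermite-Hadamard inequality is deduced from an upper bound for $|\nabla u|$ on the boundary. The Lemma shows that $|\nabla u|$ is also rarely small there, and this leads to an inequality in the opposite direction.

\begin{theorem} Let $\Omega \subset \mathbb{R}^n$ be smooth and convex and let $0<a<1$. Then
\begin{equation} \label{thm3}
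\frac{1}{|\partial \Omega|} \int_{\partial \Omega} |\nabla u|^{-a}\, d\sigma \leq c_{n,a}\, (2M)^{-a/2}, \qquad c_{n,a} = \frac{\Gamma(n)\Gamma(1-a)}{\Gamma(n-a)}.
\end{equation}
Moreover, if $f \in C(\overline{\Omega})$ is positive and superharmonic and $\gamma = a/(1+a)$, then
\begin{equation} \label{converse}
\left( \frac{1}{|\partial \Omega|} \int_{\partial \Omega} f^{\gamma}\, d\sigma \right)^{1/\gamma} \leq \frac{c_{n,a}^{1/a}}{|\Omega|} \int_{\Omega} f\, dx.
\end{equation}
\end{theorem}

Every $0<\gamma<1/2$ arises in this way. We make no claim that the constants in Theorem 3 are optimal. Finally, convexity in Theorem 1 cannot be replaced by Lipschitz regularity.

\begin{theorem} For every $\beta>1/2$ there is a Lipschitz domain $\Omega \subset \mathbb{R}^n$ with
$$\int_{\Omega} u^{-\beta}\, dx = \infty.$$
\end{theorem}

The critical exponent in \eqref{problem} is thus 1 for the class of convex domains and $1/2$ for the class of Lipschitz domains.

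\section{Proof of Theorem 1}
\subsection{The inequality.} We use here the first inequality in \eqref{thm2}, which is proved in \S 4.

\begin{proof}
Consider the double cone and the function
$$ C = \left\{ (x',y) \in \mathbb{R}^{n-1} \times \mathbb{R}: |x'|+|y|<1 \right\}, \qquad v(x',y) = (1-|x'|)^2 - y^2.$$
Integrating first in $y$ and then in $r = 1-|x'|$ gives $|\{v>t^2\}| = m_n(t)|C|$. In the same way, with $y = r\theta$,
\begin{align*}
\frac{1}{|C|} \int_C v^{-\beta}\, dx &= n(n-1) \int_0^1 r^{1-2\beta}(1-r)^{n-2}\, dr \int_0^1 (1-\theta^2)^{-\beta}\, d\theta \\
&= \frac{n!\, \Gamma(2-2\beta)}{\Gamma(n+1-2\beta)} \cdot \frac{4^{-\beta}\, \Gamma(1-\beta)^2}{\Gamma(2-2\beta)}.
\end{align*}
By \eqref{thm2}, each sublevel set of $u/M$ fills at most the same fraction of $\Omega$ as the corresponding sublevel set of $v$ fills of $C$. The layer cake formula now yields \eqref{thm1}. For $\beta \geq 1$, we note that \eqref{pfunction} implies $u \leq \sqrt{2M} \dist(x,\partial\Omega)$, and that $\dist(x,\partial\Omega)^{-\beta}$ is not integrable.
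\end{proof}

\subsection{Optimality.} We now show that neither \eqref{thm1} nor the first inequality in \eqref{thm2} can be improved. Thin cones were proposed as extremal sets for a related functional in \cite{bbp}, and inscribed ellipses were used for thin triangles in \cite{dgg}.

\begin{proof}
For $0<\varepsilon<1$ let $\Omega_\varepsilon = \{\varepsilon |x'| + |y| < 1\}$, with torsion function $u_\varepsilon$ and maximum $M_\varepsilon$. For each unit vector $\xi \in \mathbb{R}^{n-1}$, the function
$$ \frac{(1-\varepsilon\, \xi \cdot x')^2 - y^2}{2(1-\varepsilon^2)}$$
has Laplacian $-1$ and is nonnegative on $\overline{\Omega}_\varepsilon$, so it dominates $u_\varepsilon$. Minimizing over $\xi$ gives
$$u_\varepsilon(x',y) \leq \frac{v(\varepsilon x', y)}{2(1-\varepsilon^2)}.$$
By the Cauchy-Schwarz inequality, $\Omega_\varepsilon$ contains the ellipsoid $\varepsilon |x'|^2 + y^2/(1-\varepsilon) < 1$. Comparison with the quadratic torsion function of this ellipsoid shows that $2M_\varepsilon \geq ((n-1)\varepsilon + (1-\varepsilon)^{-1})^{-1}$. Hence
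$$ \frac{u_\varepsilon(x',y)}{M_\varepsilon} \leq \kappa_\varepsilon\, v(\varepsilon x', y), \qquad \kappa_\varepsilon = \frac{(n-1)\varepsilon + (1-\varepsilon)^{-1}}{1-\varepsilon^2}.$$
The linear map $(x',y) \mapsto (\varepsilon x', y)$ takes $\Omega_\varepsilon$ onto $C$. Therefore the mean of $(u_\varepsilon/M_\varepsilon)^{-\beta}$ is at least $\kappa_\varepsilon^{-\beta}$ times the mean of $v^{-\beta}$, and the set $\{u_\varepsilon \leq \tau M_\varepsilon\}$ has measure at least $(1-m_n(\sqrt{\tau/\kappa_\varepsilon}))|\Omega_\varepsilon|$. It remains to note that $\kappa_\varepsilon \rightarrow 1$ as $\varepsilon \rightarrow 0$.
\end{proof}

\section{Proof of Theorem 2}
This section relies on the Lemma, whose proof is postponed to \S 5. After a translation and a dilation we may assume that $u(0) = M = 1/2$. We write
$$ w = \sqrt{2u}, \qquad s = |\nabla u|, \qquad R = \sqrt{2u+s^2}, \qquad \mu(t) = |\{w>t\}|.$$
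Thus $w$ is concave, $R \leq 1$ and $\mu(t) = |\{u>t^2M\}|$. Every critical point of a concave function is a maximum. For $0<t<1$, the set $D_t = \{w>t\}$ is therefore a smooth convex domain containing the origin, and its torsion function is $u - t^2/2$. The divergence theorem and the coarea formula give
\begin{equation} \label{coarea}
\mu(t) = \int_{\partial D_t} s\, d\sigma \qquad \mbox{and} \qquad -\mu'(t) = t \int_{\partial D_t} \frac{d\sigma}{s}.
\end{equation}
Our goal is a sharp bound for the second integral in terms of the first.

\subsection{An inscribed ball.} By \eqref{pfunction}, the function $\sqrt{1+\varepsilon-2u}$ is 1-Lipschitz for every $\varepsilon>0$. Letting $\varepsilon \rightarrow 0$ gives $1-2u(p) \leq |p|^2$ for $p \in \overline{\Omega}$. Consequently $\Omega$ contains the unit ball, and $w(p) \geq \sqrt{1-|p|^2}$ on that ball (see Fig. 1).

\begin{figure}[h!]
\begin{center}
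\begin{tikzpicture}[scale=1.2]
\draw[very thick] (0,0) ellipse (3cm and 1cm);
\draw[thick] (0,0) circle (1cm);
\draw[dashed] (-3.6,0) -- (3.6,0);
\draw[thick] (-2.4,0.6) -- (2.4,0.6);
\draw[dashed] (1.2,1.133) -- (3.5,0.111);
\filldraw (2.4,0.6) circle (0.04cm);
\filldraw (0,0) circle (0.03cm);
\node at (-2,-0.35) {$K$};
\node at (-1.6,0.38) {$D_t$};
\node at (0,-0.25) {$0$};
\end{tikzpicture}
\end{center}
\caption{The body $K$ contains the unit ball, so each of its tangent planes has distance at least 1 from the origin.}
\end{figure}

Since $w$ lies below its tangent planes, we have for every $x \in \Omega$
$$ w(x) - x \cdot \nabla w(x) \geq \sup_{|p|<1} \left( \sqrt{1-|p|^2} - p \cdot \nabla w(x) \right) = \sqrt{1+|\nabla w(x)|^2}.$$
Multiplying by $w$ turns this into $2u - x \cdot \nabla u \geq R$. On $\partial D_t$ we have $\nabla u = -s\nu$ and $R^2 = t^2+s^2$, and so
\begin{equation} \label{support}
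x \cdot \nu - s \geq \frac{R(1-R)}{s} \qquad \mbox{on}~\partial D_t.
\end{equation}

\subsection{Weighted inradius inequalities.} We call $\Phi \in C^2((0,\infty))$ \emph{admissible} if $\Phi \geq 0$ and both
$$ -\frac{\Phi'(r)}{r} \qquad \mbox{and} \qquad n\Phi(r) + r\Phi'(r)$$
are non-increasing. These conditions are preserved under positive superposition. Fix $0<t<1$ and an admissible $\Phi$, and let $\varphi(z) = \Phi(r)$, where $r = \sqrt{t^2+z}$. Then
$$ \varphi'(z) = \frac{\Phi'(r)}{2r} \qquad \mbox{and} \qquad n\varphi(z) + 2z\varphi'(z) = n\Phi(r) + r\Phi'(r) - t^2\, \frac{\Phi'(r)}{r},$$
so $\varphi$ satisfies the assumptions of the Lemma. For $r>t$ define
$$ F(r) = \int_0^{\sqrt{r^2-t^2}} \Phi\big(\sqrt{t^2+y^2}\big)\, dy, \qquad E(r) = (1-r)F'(r) - (n-1)F(r),$$
and observe that $F'(r) = r\Phi(r)/\sqrt{r^2-t^2}$. Applying the Lemma on $D_t$ and inserting \eqref{support}, we obtain
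\begin{equation} \label{key}
\int_{\partial D_t} E(R)\, d\sigma \leq 0.
\end{equation}
On the other hand, $(1-r)^{n-2}E$ is the derivative of $(1-r)^{n-1}F$, and hence
\begin{equation} \label{model}
\int_t^1 E(r)\, (1-r)^{n-2}\, dr = 0.
\end{equation}

\subsection{The choice of weight.} In view of \eqref{coarea}, we want $E(R)$ to be a linear combination of $1/s$ and $s$. Prescribing $E$ and solving for $F$ is the device of Stein's method for the Beta distribution (see e.g. \cite{dobler}); the difficulty is that the solution has to be admissible. We exhibit it explicitly. For $r>-t$ let
$$ S(r) = \int_t^\infty \frac{\omega(y)}{r+y}\, dy, \qquad \omega(y) = \frac{\sqrt{y^2-t^2}}{(1+y)^n},$$
which converges because $n \geq 2$. We set
$$ \alpha = nS(0) - S'(0) > 0 \qquad \mbox{and} \qquad \Phi(r) = \alpha + \frac{S(r)}{r}.$$
This $\Phi$ is admissible. Indeed, it is a positive superposition of a constant and of the functions $\Psi(r) = 1/(r(r+y))$, and for these
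$$ -\frac{\Psi'}{r} = \frac{1}{r^3(r+y)} + \frac{1}{r^2(r+y)^2}, \qquad n\Psi + r\Psi' = \frac{n-2}{r(r+y)} + \frac{y}{r(r+y)^2}$$
are decreasing. We claim that
\begin{equation} \label{stein}
E(r) = \frac{c}{\sqrt{r^2-t^2}} - n\alpha \sqrt{r^2-t^2}, \qquad c = (1-t)(\alpha t + S(t)) > 0.
\end{equation}

\begin{proof}[Proof of \eqref{stein}]
Write $\ell = \sqrt{r^2-t^2}$. From $F' = (\alpha r + S)/\ell$ and $E' = (1-r)F'' - nF'$ we get
\begin{equation} \label{derivative}
\ell^3 E'(r) = N(r) - \alpha t^2(1-r) - n\alpha r \ell^2,
\end{equation}
where
$$ N(r) = (1-r)\big( (r^2-t^2)S'(r) - rS(r) \big) - n(r^2-t^2)S(r).$$
We first show that $N$ is affine on $(-t,\infty)$. We have $N(r) = \int_t^\infty \omega(y)k(r,y)\, dy$ with
$$ k(r,y) = -\frac{(1-r)(r^2-t^2)}{(r+y)^2} - \frac{r(1-r) + n(r^2-t^2)}{r+y}.$$
As a rational function of $r$, the kernel $k$ is the sum of an affine function and of its principal part at $r=-y$, which is
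$$ k_0(r,y) = -\frac{(1+y)(y^2-t^2)}{(r+y)^2} + \frac{3y(1+y) - (n-1)(y^2-t^2)}{r+y}.$$
Direct differentiation shows that
$$ \omega(y)\, k_0(r,y) = \frac{\partial}{\partial y}\, \frac{(y^2-t^2)^{3/2}}{(1+y)^{n-1}(r+y)}.$$
Since $\partial_r^2 k = \partial_r^2 k_0$, it follows that
$$ N''(r) = \left[ \frac{2(y^2-t^2)^{3/2}}{(1+y)^{n-1}(r+y)^3} \right]_{y=t}^{y=\infty} = 0.$$
Next, $N(0) = \alpha t^2$ by the definition of $\alpha$. Thus $N(r) - \alpha t^2(1-r) = -c_1 r$ for some constant $c_1$, and integrating \eqref{derivative} gives
$$E = c_1/\ell - n\alpha \ell + c_2.$$
As $r \downarrow t$ we have $F = \mathcal{O}(\ell)$ and $r-t = \mathcal{O}(\ell^2)$, so the definition of $E$ gives $E = c/\ell + \mathcal{O}(\ell)$. Hence $c_1 = c$ and $c_2 = 0$.
\end{proof}

\subsection{A Proof of Theorem 2}
\begin{proof}
We have
\begin{equation} \label{mprime}
-m_n'(t) = n(n-1)\, t \int_t^1 \frac{(1-r)^{n-2}}{\sqrt{r^2-t^2}}\, dr.
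\end{equation}
Inserting \eqref{stein} into \eqref{key} and \eqref{model}, and using \eqref{coarea} and \eqref{mprime}, we find
$$ -c\, \mu'(t) \leq n\alpha t\, \mu(t) \qquad \mbox{and} \qquad -c\, m_n'(t) = n\alpha t\, m_n(t).$$
Since $c>0$, this means that $\mu'/\mu \geq m_n'/m_n$ at every $t \in (0,1)$. The quotient $\mu/m_n$ is therefore non-decreasing. It is continuous at $t=0$ with value $|\Omega|$, which proves the first inequality in \eqref{thm2}. Its optimality was shown in \S 3.2. The second inequality follows by integrating, over $0<t<\sqrt{\tau}$, the bound $-m_n'(t) \leq n(n-1)\, t \log(2/t)$ implied by \eqref{mprime}.
\end{proof}

\section{Proof of the Lemma}
The vector field below is a modification of the one in the variational identity of Pucci \& Serrin \cite{pucci}. It is designed so that its divergence is a multiple of the mean curvature of the level sets of $u$.

\begin{proof}
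Let $s = |\nabla u|$ and
$$ h = 2u - x \cdot \nabla u, \qquad Q = D^2u(\nabla u, \nabla u) + s^2.$$
Both functions are nonnegative. The first is harmonic and equals $s\, x \cdot \nu \geq 0$ on $\partial \Omega$. As for the second, $\Delta u = -1$ shows that, where $s \neq 0$, $Q$ is $-s^2$ times the trace of $D^2u$ on the hyperplane $(\nabla u)^\perp$. On this hyperplane $D^2u = 2\sqrt{u}\, D^2\sqrt{u}$, which is negative semidefinite.

For a function $\psi$ on $[0,\infty)$ we introduce the averages
$$ [\psi] = \int_0^1 \psi(2u+\theta^2s^2)\, d\theta, \qquad [\psi]_2 = \int_0^1 \theta^2\, \psi(2u+\theta^2s^2)\, d\theta,$$
and, if $\psi \in C^1$, the function
$$ G_\psi = \psi(2u+s^2) - 2s^2[\psi'].$$
Integrating the $\theta$-derivative of $\theta\, \psi(2u+\theta^2s^2)$ gives
\begin{equation} \label{parts}
\psi(2u+s^2) = [\psi] + 2s^2[\psi']_2.
\end{equation}
We draw three consequences from \eqref{parts}. First, we have
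$$\nabla u \cdot \nabla (2u+\theta^2s^2) = 2s^2 + 2\theta^2(Q-s^2),$$
and therefore
\begin{equation} \label{id1}
\dv \big( [\psi] \nabla u \big) = -[\psi] + 2s^2[\psi'] + 2(Q-s^2)[\psi']_2 = -G_\psi + 2Q[\psi']_2.
\end{equation}
Second, regard $G_\varphi$ as a function of the two variables $u$ and $s^2$. Its partial derivatives are $2G_{\varphi'}$ and
\begin{equation} \label{partial}
\varphi'(2u+s^2) - 2[\varphi'] - 2s^2[\varphi'']_2 = -[\varphi'],
\end{equation}
so that
\begin{equation} \label{id2}
\nabla G_\varphi = 2G_{\varphi'} \nabla u - 2[\varphi']\, D^2u\, \nabla u.
\end{equation}
Third, let $\chi(z) = n\varphi(z) + 2z\varphi'(z)$. Expanding the definition of $G_\chi$ and using \eqref{partial}, we obtain
\begin{equation} \label{id3}
G_\chi = nG_\varphi + 4u\, G_{\varphi'} - 2s^2[\varphi'].
\end{equation}

We now consider the vector field
$$ Z = G_\varphi\, x - 2h[\varphi'] \nabla u + [\chi] \nabla u,$$
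which is $C^1$ on $\overline{\Omega}$. By \eqref{id1}, \eqref{id2} and $\nabla h = \nabla u - D^2u\, x$, its three terms satisfy
\begin{align*}
\dv (G_\varphi\, x) &= nG_\varphi + 2G_{\varphi'}\, x \cdot \nabla u - 2[\varphi']\, D^2u(x,\nabla u), \\
\dv \big({-2h}[\varphi'] \nabla u\big) &= 2hG_{\varphi'} - 4hQ[\varphi'']_2 - 2s^2[\varphi'] + 2[\varphi']\, D^2u(x,\nabla u), \\
\dv \big([\chi] \nabla u\big) &= -G_\chi + 2Q[\chi']_2.
\end{align*}
We add these identities. Because of $h + x \cdot \nabla u = 2u$ and \eqref{id3}, all terms without a factor $Q$ cancel, and we are left with
$$ \dv Z = 2Q \big( [\chi']_2 - 2h[\varphi'']_2 \big) \leq 0,$$
since $\chi' \leq 0$ and $\varphi'' \geq 0$. On $\partial \Omega$ we have $u=0$, $\nabla u = -s\nu$ and $h = s\, x \cdot \nu$. Hence
$$ Z \cdot \nu = \varphi(s^2)\, x \cdot \nu - \int_0^s \chi(y^2)\, dy = \varphi(s^2)(x \cdot \nu - s) - (n-1) \int_0^s \varphi(y^2)\, dy,$$
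where we used $\chi(y^2) = (n-1)\varphi(y^2) + \frac{d}{dy}(y\varphi(y^2))$. The Lemma now follows from the divergence theorem.
\end{proof}

\section{Proof of Theorem 3}
\begin{proof}
Both inequalities are invariant under dilations, so we may normalize as in \S 4. We choose
$$ \Phi(r) = a \int_0^1 \frac{(1-\theta)^{n-1}}{(\theta + (1-\theta)r)^{a+1}}\, d\theta.$$
This is a positive superposition of the functions $\Psi(r) = (r+y)^{-a-1}$ with $y>0$. They are admissible: $-\Psi'/r$ is clearly decreasing, and so is
$$ n\Psi + r\Psi' = (n-a-1)(r+y)^{-a-1} + (a+1)\, y\, (r+y)^{-a-2}.$$
A change of variables gives, for $0<r<1$,
\begin{equation} \label{weight}
(1-r)^n \Phi(r) = a \int_r^1 (1-y)^{n-1} y^{-a-1}\, dy.
\end{equation}
In particular, the decreasing function $\Phi$ is $\mathcal{O}(r^{-a})$ at the origin and hence integrable there. Since $u$ is smooth up to the boundary and $s>0$ on $\partial \Omega$ by Hopf's lemma, we may let $t \rightarrow 0$ in \eqref{key}. We arrive at
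$$ \int_{\partial \Omega} E_0(s)\, d\sigma \leq 0, \qquad E_0(r) = (1-r)\Phi(r) - (n-1) \int_0^r \Phi(y)\, dy.$$
By \eqref{weight}, $E_0' = (1-r)\Phi' - n\Phi = -ar^{-a-1}$, so $E_0(r) = r^{-a} - c_0$ on $(0,1]$ for some constant $c_0$. As in \eqref{model}, the integral of $E_0(r)(1-r)^{n-2}$ over $(0,1)$ vanishes, and therefore
$$ c_0 = (n-1) \int_0^1 r^{-a}(1-r)^{n-2}\, dr = c_{n,a}.$$
This proves \eqref{thm3}.

The function $f$ dominates the harmonic extension of its boundary values, so Green's identity gives $\int_{\partial \Omega} fs\, d\sigma \leq \int_\Omega f\, dx$. We also have $|\Omega| = \int_{\partial \Omega} s\, d\sigma \leq |\partial \Omega|$, because $s \leq 1$. H\"older's inequality applied to $f^\gamma = (fs)^\gamma s^{-\gamma}$ now yields
$$ \left( \frac{1}{|\partial \Omega|} \int_{\partial \Omega} f^\gamma\, d\sigma \right)^{1/\gamma} \leq \frac{c_{n,a}^{1/a}}{|\partial \Omega|} \int_{\partial \Omega} fs\, d\sigma \leq \frac{c_{n,a}^{1/a}}{|\Omega|} \int_\Omega f\, dx,$$
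which is \eqref{converse}.
\end{proof}

\section{Proof of Theorem 4}
\begin{proof}
It is enough to treat $n=2$. Indeed, the product of a planar Lipschitz domain with a cube is a Lipschitz domain, and its torsion function is dominated by the planar one.

Since $\beta>1/2$, we can choose $1/4<\lambda<1/2$ with $2\lambda^{2-2\beta}>1$. Put $\delta = 1-2\lambda$. Let $A \subset [0,1]$ be the symmetric Cantor set whose $j$-th generation consists of $2^j$ intervals of length $\lambda^j$. Any two of these intervals are more than $2\delta\lambda^j$ apart. We take $L$ so large that $2e^{-L\delta(1-\lambda)} \leq \lambda^2/2$ and define the Lipschitz domain
$$ \Omega = \left\{ (x,y) \in \mathbb{R}^2: L \dist(x,A) < y < L \right\}.$$
For $j \geq 1$ let
$$ y_j = L\delta\lambda^j, \qquad \Omega_j = \Omega \cap \{y<y_j\}, \qquad M_j = \sup_{\Omega_j} u.$$
The $\delta\lambda^j$-neighborhoods of the intervals of generation $j$ are disjoint and have length at most $2\lambda^j$. Each component of $\Omega_j$ lies above one of them, and thus in a strip $|x-x_0|<\lambda^j$. As $\cos 1 > 1/2$, the maximum principle on that component gives
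$$ u(x,y) \leq \frac{\lambda^{2j} - (x-x_0)^2}{2} + 2M_j \cos \left( \frac{x-x_0}{\lambda^j} \right) \exp \left( \frac{y-y_j}{\lambda^j} \right).$$
Restricting to $y<y_{j+1}$ and recalling the choice of $L$, we find
$$ M_{j+1} \leq \frac{\lambda^{2j}}{2} + \frac{\lambda^2}{2}\, M_j.$$
By induction, $M_j \leq B\lambda^{2j}$ with $B$ independent of $j$.

On the other hand, $\Omega_j$ contains the $2^j$ disjoint triangles $\{L|x-x_1|<y<y_j\}$, where $x_1$ runs through the left endpoints of the intervals of generation $j$. Each has area $L\delta^2\lambda^{2j}$. Therefore
$$ \int_\Omega u^{-\beta}\, dx\, dy \geq |\Omega_j|\, M_j^{-\beta} \geq L\delta^2 B^{-\beta} \big( 2\lambda^{2-2\beta} \big)^j,$$
and the right-hand side tends to infinity with $j$.
\end{proof}

\end{document}
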